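\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\bS}{\mathbf S}
\newcommand{\ot}{\otimes}
\newcommand{\s}{\sigma}
\newcommand{\hs}{\hat\sigma}
\newcommand{\La}[1]{\Lambda^{#1}}
\newcommand{\oB}{\overline B}
\newcommand{\oC}{\overline C}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Ideals and singularities of secant varieties]
{A short proof of the Landsberg--Weyman theorems on secant varieties
of Segre varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

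\begin{abstract}
We give short proofs, with no computer calculation, of the theorems of
Landsberg and Weyman on the ideals and singularities of
$\s_r(\PP^1\times\PP^{b-1}\times\PP^{c-1})$, of the second secant variety
of a product of four projective spaces, and of the third secant variety of
a product of three. In the last two cases we strengthen the Cohen--Macaulay
property to rational singularities of the affine cone.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_1,\dots,A_n$ be finite dimensional vector spaces over a field $K$ of
characteristic zero. Write
$\hs_r\subset A_1^*\ot\cdots\ot A_n^*$ for the Zariski closure of the set of
sums of $r$ decomposable tensors. It is the cone over the \emph{secant
variety} $\s_r(\PP A_1^*\times\cdots\times\PP A_n^*)$ of the Segre variety,
and its ideal in $\bS=\Sym(A_1\ot\cdots\ot A_n)$ is a module for
$G=GL(A_1)\times\cdots\times GL(A_n)$. Dividing the factors into two groups
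turns a tensor into a matrix, called a \emph{flattening}. The minors of size
$r+1$ of any flattening vanish on $\hs_r$.

Landsberg and Weyman \cite{LW} found the ideals of three families of these
varieties and showed that they are arithmetically Cohen--Macaulay (ACM). We
give a new proof of their three theorems.

\subsection*{Notation}
We write $S_\lambda$ for the Schur functor of a partition $\lambda$, and
abbreviate $S_\lambda A\ot S_\mu B\ot S_\nu C$ to $[\lambda,\mu,\nu]$. The
ideal of minors of size $k$ of a matrix $\Phi$ is $I_k(\Phi)$. The spaces
$A,B,C,D$ have dimensions $a,b,c,d\geq1$. The results are insensitive to
extension of $K$, so we take $K$ algebraically closed.

\smallskip
We prove the following.

\begin{theorem}\label{pencils}
Let $a=2$. The cone over $\s_r(\PP A^*\times\PP B^*\times\PP C^*)$ is normal
and has rational singularities. Its ideal is generated by the two spaces of
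minors
\[
\La{r+1}(A\ot B)\ot\La{r+1}C\quad\text{and}\quad
\La{r+1}(A\ot C)\ot\La{r+1}B,
\]
whose intersection is $S^{r+1}A\ot\La{r+1}B\ot\La{r+1}C$.
\end{theorem}

\begin{theorem}\label{four}
The cone over $\s_2(\PP A^*\times\PP B^*\times\PP C^*\times\PP D^*)$ has
rational singularities, so the variety is ACM. Its ideal is generated by
cubics: the minors $\La3A\ot\La3(B\ot C\ot D)$, their analogues for $B,C,D$,
and two copies of $S_{21}A\ot S_{21}B\ot S_{21}C\ot S_{21}D$, one from each
of the flattenings $(A\ot B)\ot(C\ot D)$ and $(A\ot C)\ot(B\ot D)$.
\end{theorem}

\begin{theorem}\label{three}
Let $a,b,c\geq3$. The cone over $\s_3(\PP A^*\times\PP B^*\times\PP C^*)$
has rational singularities, so the variety is ACM. Its ideal is generated by
quartics: the module $S_{211}A\ot S_{211}B\ot S_{211}C$ of Strassen's
equations, and the minors of size four of the three flattenings.
\end{theorem}

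The minors in Theorem \ref{three} exist only when some dimension exceeds
three, and then they are needed. They are left out of the statement in
\cite{LW} but are part of the proof given there; compare \cite{Oeding}.

In \cite{LW}, Theorems \ref{four} and \ref{three} rest on minimal free
resolutions for $(\PP^1)^4$ and $(\PP^2)^3$ computed with Macaulay2. The ACM
property is carried to higher dimensions by bounding the partitions in these
resolutions, constructing maximal Cohen--Macaulay modules on subspace
varieties, and iterating mapping cones. None of these steps is needed here.

Parts of the theorems have since been proved in other ways. Conca, De Negri
and Stojanac \cite{CDS} obtain the ideal and the ACM property in Theorem
\ref{pencils} from a Gr\"obner basis and a shelling. Raicu \cite{Raicu}
found the ideal of $\s_2$ for any number of factors, as conjectured in
\cite{GSS}. The toric charts of \cite{MOZ} describe the singularities of
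$\hs_2$ away from its vertex. For Theorem \ref{three} there is a
computer-free proof of the set-theoretic statement in \cite{LM2}, and
resolutions of singularities of $\s_2$ and $\s_3$ are studied in \cite{JJ}.
We know of no earlier computer-free proof of Theorem \ref{three}, or of the
ACM assertion of Theorem \ref{four}.

\subsection*{Overview}
In \S\ref{review} we collect the general facts we use. Like \cite{LW}, we
then reduce to the \emph{basic cases} $\dim A_j\leq r$. We do this in
\S\ref{inherit} by writing $K[\hs_r]$ as a ring of invariants, and Theorem
\ref{pencils} follows at once.

Each of the two remaining basic cases is governed by the maximal minors of
one small matrix. In \S\ref{foursect} we show that $\hs_2$ for $(\PP^1)^4$
is the quotient by $GL_2$ of the locus where a $2\times3$ matrix drops rank.
In \S\ref{threesect} we mark one of the three summands of a tensor in
$\hs_3$. This gives a generically finite cover, cut out in a vector bundle
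over $(\PP^2)^3$ by the minors of a $4\times3$ matrix. Bott's theorem on
$\PP^2$ bounds the generators and relations of the functions on the cover,
and the trace splits off $K[\hs_3]$.

\section{Review from invariant theory, singularities and the geometric
method}\label{review}

\subsection{Invariant theory}
See \cite{Procesi,Weyman}. The Cauchy formulas are
\[
\Sym(V\ot W)=\bigoplus_\lambda S_\lambda V\ot S_\lambda W,\qquad
\La{\bullet}(V\ot W)=\bigoplus_\lambda S_\lambda V\ot S_{\lambda'}W,
\]
where $\lambda'$ is the conjugate partition. In the first, the terms with
more than $r$ rows add up to the ideal of minors of size $r+1$.

Let $M$ and $N$ be generic matrices with $r$ columns and $r$ rows
respectively, and let $GL_r$ act by $(M,N)\mapsto(Mg^{-1},gN)$. The first
and second fundamental theorems say that $K[M,N]^{GL_r}$ is generated by the
entries of $MN$, and that the relations among these are generated by the
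minors of size $r+1$. Consequently, for a matrix $\Phi$ of the same size as
$MN$ over a $K$-algebra $R$,
\begin{equation}\label{factor}
R/I_{r+1}(\Phi)\simeq\bigl(R[M,N]/(\Phi-MN)\bigr)^{GL_r}.
\end{equation}
Indeed, taking invariants commutes with dividing by the invariant entries of
$\Phi-MN$.

\subsection{Rational singularities}
Rational singularities are normal and Cohen--Macaulay, and normal toric
varieties have them. We use three ways of passing them on. All rings are
finitely generated over $K$.
\begin{enumerate}
\item[(R1)] If $\pi:Y\to X$ is proper and birational,
$R\pi_*\cO_Y=\cO_X$, and $Y$ has rational singularities, then so does $X$.
(Compose $\pi$ with a resolution of $Y$.)
\item[(R2)] (Boutot \cite{Boutot}) If $R'$ has rational singularities, then
so does any subring $R$ that is a direct summand of $R'$ as an $R$-module.
This applies to the invariants of a reductive group.
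\item[(R3)] (Elkik \cite{Elkik}) If $R$ is positively graded, $t$ is a
homogeneous nonzerodivisor of positive degree, and $R/(t)$ has rational
singularities, then so does $R$.
\end{enumerate}
Elkik's theorem gives (R3) near the vertex, and the grading gives it
everywhere. The following consequence serves for both basic cases.

\begin{lemma}\label{tower}
Suppose that $e$ homogeneous quadratic equations take the form
\[
x_1y_1=g_1,\quad\dots,\quad x_ey_e=g_e
\]
after some of the variables are set to zero. Here $x_1,y_1,\dots,x_e,y_e$
are distinct variables, and each $g_i$ is nonzero, contains none of the
monomials $x_ly_l$, and does not involve $x_l$ or $y_l$ for $l\geq i$. Then
the original equations define a domain with rational singularities.
\end{lemma}

\begin{proof}
Let $R$ be a domain with rational singularities, $0\neq g\in R$, and
$R'=R[x,y]/(xy-g)$. Then $R'$ is free over $R$ and embeds in $R[x,x^{-1}]$,
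so it is a domain of dimension $\dim R+1$. Take a resolution $Y\to\Spec R$ on
which $g=0$ has normal crossings support, and let $Y'\to\Spec R'$ be its base
change. \'Etale locally $Y'$ is the normal toric variety
$\{xy=\text{monomial}\}$. By flat base change and (R1), $R'$ has rational
singularities.

Now impose the displayed equations one at a time. The hypotheses show that
$g_i$ is not a linear combination of the earlier equations, so it is nonzero
modulo them. We obtain a domain with rational singularities, of codimension
$e$. Hence the original equations, followed by the variables set to zero,
form a regular sequence, and (R3) applies repeatedly. A normal positively
graded $K$-algebra is a domain.
\end{proof}

\subsection{The geometric method}
The next statement is the Koszul complex construction of Kempf, Lascoux and
Weyman. It involves no birationality hypothesis.

\begin{theorem}[{\cite[5.1.2, 5.4.1]{Weyman}}]\label{geom}
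Let $\Pi$ be a projective homogeneous $G$-variety and $\xi$ a homogeneous
subbundle of the trivial bundle with fiber $A_1\ot\cdots\ot A_n$. Let
$X\subset\Pi\times(A_1^*\ot\cdots\ot A_n^*)$ be its annihilator. For a
homogeneous bundle $E$ on $\Pi$ there is an equivariant complex of free
$\bS$-modules with terms
\[
F_i=\bigoplus_k H^{k-i}(\Pi,\La k\xi\ot E)\ot\bS(-k)
\]
such that $H_{-i}(F_\bullet)=H^i(X,E)$ for all $i\in\mathbb Z$.
\end{theorem}

Here and below, $E$ also denotes the pullback of $E$ to $X$. If $F_i=0$ for
$i<0$, then $E$ has no higher cohomology on $X$ and $F_\bullet$ resolves
$H^0(X,E)$.

We need Bott's theorem \cite[\S4.1]{Weyman} only on $\PP^2$. Let
$\dim V=3$, and let $0\to\mathcal R\to V\to\mathcal Q\to0$ be the
tautological sequence on the variety of lines, or of planes, in $V$. The
\emph{weight} $w\in\mathbb Z^3$ of $S_\lambda\mathcal Q\ot S_\mu\mathcal R$
is $\lambda$ followed by $\mu$. Put $\rho=(2,1,0)$. If $w+\rho$ has a
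repeated entry, the bundle has no cohomology. Otherwise its only cohomology
is $H^j=S_\nu V$, where $\nu+\rho$ is the decreasing rearrangement of
$w+\rho$ and $j$ is the number of pairs of entries that were out of order.

\section{Generators and rational singularities are inherited}\label{inherit}

Choose subspaces $A_j'\subset A_j$ of dimension $\min(r,\dim A_j)$, and let
$\hs_r'$, $\bS'\subset\bS$ and $G'$ be the corresponding cone, ring and group.

\begin{proposition}\label{inheritance}
The ideal of $\hs_r$ is generated by the $G$-translates of any set of
generators of the ideal of $\hs_r'$, together with the minors
$\La{r+1}A_j\ot\La{r+1}(\bigotimes_{i\neq j}A_i)$, $1\leq j\leq n$. If
$\hs_r'$ has rational singularities, then so does $\hs_r$.
\end{proposition}

The first assertion is known from \cite{LM1,LW,AR}, and the second is a case
of general results on collapsings \cite{Kempf,Lorincz}. The following
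argument, in the spirit of \cite{DK}, gives both.

\begin{proof}
For $\pi=(\pi_1,\dots,\pi_n)$ put
$S_\pi=\bigotimes_jS_{\pi_j}A_j$ and $S_\pi'=\bigotimes_jS_{\pi_j}A_j'$. By
Schur--Weyl duality $\bS=\bigoplus M_\pi\ot S_\pi$, functorially in the
$A_j$, with multiplicity spaces $M_\pi$ that do not depend on them. The ideal
of $\hs_r'$ is thus $\bigoplus_{S'_\pi\neq0}J_\pi\ot S_\pi'$ for some
subspaces $J_\pi\subset M_\pi$.

Let $H=\bigoplus_j\Hom(A_j,A_j')$. Pulling back multilinear forms defines a
dominant $G'$-invariant map $H\times\hs_r'\to\hs_r$. By the Cauchy formula,
the natural map $S_\pi\to(K[H]\ot S_\pi')^{G'}$ is an isomorphism whenever
$S_\pi'\neq0$. The map on functions is therefore the obvious surjection
\[
\bS\longrightarrow K[H\times\hs_r']^{G'}
=\bigoplus_{S_\pi'\neq0}(M_\pi/J_\pi)\ot S_\pi .
\]
So $K[\hs_r]=K[H\times\hs_r']^{G'}$, and (R2) gives the second assertion.
The kernel has two parts. The terms in which some $\pi_j$ has more than $r$
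rows form the ideal generated by the minors. The terms $J_\pi\ot S_\pi$ form
the $G$-span of the ideal of $\hs_r'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pencils}]
A general pair of $r\times r$ matrices $(P,Q)$ has $P^{-1}Q$ diagonalizable,
so $\hs_r$ fills $K^2\ot K^r\ot K^r$. By projection the same holds in smaller
dimensions. Thus $\hs_r'$ is a vector space, and Proposition
\ref{inheritance} applies.

By the Cauchy formula, the two spaces in the theorem are the isotypic
components of $\La{r+1}C$ and of $\La{r+1}B$ in $\bS_{r+1}$, and they meet in
$S^{r+1}A\ot\La{r+1}B\ot\La{r+1}C$. The third flattening has minors only
when $r=1$. They then lie in the sum of the two spaces, because
$\La2(B\ot C)=(\La2B\ot S^2C)\oplus(S^2B\ot\La2C)$.
\end{proof}

\section{Case of $\s_2(\PP^1\times\PP^1\times\PP^1\times\PP^1)$}
\label{foursect}

\begin{proposition}\label{basicfour}
Theorem \ref{four} holds when $a=b=c=d=2$.
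\end{proposition}

\begin{proof}
We factor one flattening through $K^2$, as is done for tree models in
\cite{AR,DK}. Let $R$ be the polynomial ring in the entries of four
$2\times2$ matrices $P,Q,P',Q'$, and put
\[
T=P\ot Q'-Q\ot P'\in(A\ot B)^*\ot(C\ot D)^*.
\]
The entries of $T$ are the pairings of the vectors
$v_{ij}=(p_{ij},q_{ij})^t$ with the covectors $w_{kl}=(q'_{kl},-p'_{kl})$.
For the action of $GL_2$ on these vectors and covectors, the fundamental
theorems give $R^{GL_2}=\bS/I_3$, where $I_3$ is generated by the $16$ minors
of size three of this flattening.

Let $\Phi$ be the $2\times3$ matrix of coefficients of the binary forms
\[
\delta=\det(xP+yQ),\qquad \delta'=\det(xP'+yQ'),
\]
and let $J=I_2(\Phi)$. The group $SL_2$ acts on $\delta$ and $\delta'$ by the
same substitution, and scalars fix the minors of $\Phi$. So these minors span
a copy of $\La2(S^2K^2)\simeq\mathfrak{sl}_2$. In other words, $J$ is
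generated by the entries of a traceless $2\times2$ matrix $\Omega$ that
depends $GL_2$-equivariantly on $(P,Q,P',Q')$.

\smallskip
\emph{Singularities.} By \eqref{factor} with $r=1$, the ring $R/J$ is a ring
of invariants of the ring defined by the six quadratic equations
\[
\delta=s\,(m_0x^2+m_1xy+m_2y^2),\qquad
\delta'=s'(m_0x^2+m_1xy+m_2y^2).
\]
On setting $p_{21}=q_{12}=p'_{21}=q'_{12}=0$, the first three become
\[
p_{11}p_{22}=sm_0,\qquad q_{11}q_{22}=sm_2,\qquad
p_{12}q_{21}=p_{11}q_{22}+p_{22}q_{11}-sm_1,
\]
and the other three are the same with $p',q',s'$ for $p,q,s$. By Lemma
\ref{tower} and (R2), $R/J$ is a domain with rational singularities.

At a general point of $\Spec R/J$ the form $\delta$ has distinct roots, and
we may use $GL_2$ to make it a multiple of $xy$. Then $\delta'$ is also a
multiple of $xy$, so all four matrices are singular and $T\in\hs_2$.
Conversely, any four singular matrices give a point of $\Spec R/J$, and every
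sum of two decomposable tensors arises from such a point. Therefore
\[
K[\hs_2]=(R/J)^{GL_2}=R^{GL_2}/J^{GL_2},
\]
and this ring has rational singularities by (R2).

\smallskip
\emph{Equations.} By complete reducibility, every invariant in $J$ has the
form $\tr(\Omega\Psi)$ for an equivariant $2\times2$ matrix $\Psi$ over $R$.
Apply the first fundamental theorem to the invariant $w\Psi v$, where $v$ is
an extra vector and $w$ an extra covector. It shows that $\Psi$ is a
combination, with invariant coefficients, of the identity and the matrices
$v_{ij}w_{kl}$. Hence $J^{GL_2}$ is generated by the $16$ invariants
$w_{kl}\Omega v_{ij}$. They have degree six in $R$, so they are cubics in
$T$. The ideal of $\hs_2$ is thus generated by at most $16+16$ cubics.

The minors of either flattening named in the theorem span an irreducible
module $S_{21}A\ot S_{21}B\ot S_{21}C\ot S_{21}D$, of dimension $16$. The two
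modules are distinct, since the tensor product of two identity matrices has
rank one in the first flattening and rank four in the second. So together
they span all the cubics in the ideal.
\end{proof}

Theorem \ref{four} now follows from Proposition \ref{inheritance}. (If one of
the dimensions is $1$, then $\hs_2'$ is a vector space, as in the proof of
Theorem \ref{pencils}, and the last two modules of the theorem are zero.)

\section{Case of $\s_3(\PP^2\times\PP^2\times\PP^2)$}\label{threesect}

By Proposition \ref{inheritance}, Theorem \ref{three} reduces to the
following.

\begin{proposition}\label{basicthree}
Theorem \ref{three} holds when $a=b=c=3$.
\end{proposition}

We regard tensors as trilinear forms on $A\times B\times C$. The $G$-orbit of
$T_0(x,y,z)=\sum_ix_iy_iz_i$ is dense in $\hs_3$.

\subsection{A cover of $\hs_3$}
Let $\Pi\simeq(\PP^2)^3$ parametrize a plane $U\subset A$ and lines
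$\beta\subset B$, $\gamma\subset C$. We use the same letters for the
tautological bundles, and put $L=A/U$, $\oB=B/\beta$, $\oC=C/\gamma$. Let
\[
\xi=U\ot(\beta\ot C+B\ot\gamma),\qquad
X=\{(U,\beta,\gamma,T): T|_\xi=0\}.
\]
Choose bases with $U=\langle a_1,a_2\rangle$, $\beta=\langle b_3\rangle$ and
$\gamma=\langle c_3\rangle$. The fiber of $X$ consists of the tensors with
slices
\[
T(a_1)=\begin{pmatrix}P&0\\0&0\end{pmatrix},\qquad
T(a_2)=\begin{pmatrix}Q&0\\0&0\end{pmatrix},\qquad
T(a_3)=\begin{pmatrix}W&u\\v^t&z\end{pmatrix},
\]
where $P,Q,W$ are $2\times2$ matrices. The matrix $Y=zW-uv^t$ represents
\[
T(a_3,b_3,c_3)\,T(a_3,\cdot,\cdot)-T(a_3,\cdot,c_3)\,T(a_3,b_3,\cdot),
\]
which, like $P$ and $Q$, is a bilinear form on $\oB\times\oC$. Adding
$sa_1+ta_2$ to $a_3$ adds $z(sP+tQ)$ to $Y$. So the equation
\[
P\wedge Q\wedge Y=0
\]
is independent of the bases and defines a $G$-stable subscheme $Z\subset X$,
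locally trivial over $\Pi$. In each fiber its ideal is $I_3(\Phi)$, where
$\Phi$ is now the $4\times3$ matrix with columns $P,Q,Y$.

\begin{lemma}\label{cover}
The scheme $Z$ is a variety with rational singularities, of codimension two
in $X$. Forgetting $U,\beta,\gamma$ gives a proper, generically finite map of
$Z$ onto $\hs_3$.
\end{lemma}

\begin{proof}
Apply \eqref{factor} with $r=2$ to a fiber of $Z\to\Pi$. The first two
columns of $\Phi=MN$ eliminate $P$ and $Q$. The third column gives four
equations
\[
zw_{ij}-u_iv_j=n\,m_{ij}+n'm'_{ij}.
\]
Set $w_{12}$, $w_{21}$ and all the $m_{ij},m'_{ij}$ other than
$m_{12},m'_{21}$ to zero. The equations become
\[
u_1v_1=zw_{11},\quad u_2v_2=zw_{22},\quad
n\,m_{12}=-u_1v_2,\quad n'm'_{21}=-u_2v_1 .
\]
By Lemma \ref{tower} and (R2), the fiber is a variety with rational
singularities, and hence so is $Z$. Where $z\neq0$ the entries of $\Phi$ are
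independent coordinates, so the codimension is two.

At a general point of $Z$ we have $z\neq0$ and $P\wedge Q\neq0$, so
$Y=z(sP+tQ)$ for some $s,t$. Then $T(a_3-sa_1-ta_2)$ has rank one. Thus $T$
is the sum of a decomposable tensor and a $2\times2\times2$ tensor, and it
lies in $\hs_3$. The image of $Z$ is closed, is $G$-stable and contains
$T_0$, so it equals $\hs_3$. Finally, $T_0|_\xi=0$ forces $U=\{x_i=0\}$ for
some $i$, with $\beta$ and $\gamma$ the $i$-th coordinate lines. So the
fibers over the dense orbit are finite.
\end{proof}

Put $\Delta=L^2\ot\La2U\ot\beta\ot\gamma\ot\La4(\oB\ot\oC)$ and define three
bundles on $\Pi$. We list their weights on the three factors.
\[
\begin{array}{lccc}
E_1=\Delta\ot(\oB\ot\oC)^*&(2,1,1)&(2,1,1)&(2,1,1)\\
E_2=\Delta\ot U&(2,2,1)&(2,2,1)&(2,2,1)\\
E_3=\Delta\ot L^2\ot\beta\ot\gamma\qquad&(4,1,1)&(2,2,2)&(2,2,2)
\end{array}
\]
As $Y$ is quadratic in $a_3$ and linear in each of $b_3$ and $c_3$, the
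coordinates of $P\wedge Q\wedge Y$ define a map $E_1\to\cO_X$ with cokernel
$\cO_Z$. Since $Z$ has codimension two, the Hilbert--Burch theorem
\cite[20.15]{Eisenbud} says that the kernel $\cE$ is locally free with basis
the columns $P,Q,Y$. The first two columns span $E_2$, and the third spans a
quotient $E_3$. So on $X$ we have exact sequences
\begin{equation}\label{HB}
0\to\cE\to E_1\to\cO_X\to\cO_Z\to0,\qquad 0\to E_2\to\cE\to E_3\to0 .
\end{equation}

\subsection{Cohomology}

\begin{lemma}\label{bott}
The following hold on $\Pi$.
\begin{enumerate}
\item $H^j(\La k\xi\ot E)=0$ for $j>k$ and $E=\cO,E_1,E_2,E_3$.
\item $H^k(\La k\xi\ot E_1)=0$ for $k>0$, and $H^0(E_1)=[211,211,211]$.
\item For $k>0$, every irreducible summand of $H^k(\La k\xi)$ is
$[21,111,111]$ up to the order of the partitions, and every irreducible
summand of $H^{k-1}(\La k\xi)$ is $[211,211,211]$ or $[222,222,321]$, in this
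order.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $0\to U\ot\beta\ot C\to\xi\to U\ot\oB\ot\gamma\to0$ filters
$\La k\xi$ with quotients
\begin{equation}\label{pieces}
\La m(U\ot C)\ot\La p(U\ot\oB)\ot\beta^m\ot\gamma^p,\qquad m+p=k,\quad
p\leq4 .
\end{equation}
It suffices to prove the assertions for these. Note that $C$ is a trivial
bundle. Take an irreducible summand of the product of \eqref{pieces} with $E$
that has nonzero cohomology. By the K\"unneth formula this cohomology lies in
a single degree $j=j_A+j_B+j_C$. Bott's theorem gives, for a weight
$(e,\lambda_1,\lambda_2)$ on the first factor,
\[
j_A\geq1\Rightarrow\lambda_1\geq e+2,\qquad
j_A=2\Rightarrow\lambda_2\geq e+3,
\]
and for a weight $(\mu_1,\mu_2,m)$ on the second,
\[
j_B\geq1\Rightarrow m\geq\mu_2+2,\qquad j_B=2\Rightarrow m\geq\mu_1+3 .
\]
The same holds on the third factor with $p$ in place of $m$.

First let $E=E_i$. Subtracting multiples of $(1,1,1)$ from its weights does
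not change $j$, and the implications then give the following bounds.
\[
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{\text{reduced weights}}&j_A\leq&j_B\leq&j_C\leq\\ \hline
E_1&(1,0,0)&(1,0,0)&(1,0,0)&k/3&m/2&p/2\\
E_2&(1,1,0)&(1,1,0)&(1,1,0)&k/2&m/2&p/2\\
E_3&(3,0,0)&(0,0,0)&(0,0,0)&k/5&2m/3&2p/3
\end{array}
\]
So $j\leq k$ in each row and $j\leq5k/6$ in the first. This proves (2), and
(1) for the $E_i$.

Now let $E=\cO$, and suppose $k>0$ and $j\geq k-1$. Then $k\leq7$, since
$\dim\Pi=6$. The bundle $\gamma^p$ has no cohomology for $p=1,2$. If $p=0$,
then $j_C=0$, and we must have $m\geq3$ and $j_B=2$. If $p=3$ or $4$, then
$j_C=2$ and $\La p(U\ot\oB)=S_\mu U\ot S_\mu\oB$ with $\mu=(2,1)$ or $(2,2)$.
As $m\leq7-p$, we get $j_B=0$, except that $j_B=1$ when $m=p=3$.

The weight on the first factor is $(0,\lambda_1,\lambda_2)$ with
$|\lambda|=k$. Either $\lambda_2\leq1$ and $j_A=1$, or $\lambda_2\geq3$ and
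$j_A=2$. If $m=p=3$, then $j\geq5$ forces $\lambda=(3,3)$. In all other cases
$k\geq3$ and $j=j_A+2$. Here $j_A=2$ would give $k\geq6>j+1$, so $j=3$,
$k\leq4$ and $\lambda_2\leq1$. Expanding $\La m(U\ot C)$ by the Cauchy
formula leaves six possibilities.
\[
\begin{array}{cc|cc}
(m,p)&\lambda&k-j&H^j\\ \hline
(3,0)&(3,0)&0&{[21,111,111]}\\
(3,0)&(2,1)&0&{[111,111,21]}\\
(0,3)&(2,1)&0&{[111,21,111]}\\
(4,0)&(3,1)&1&{[211,211,211]}\\
(1,3)&(3,1)&1&{[211,211,211]}\\
(3,3)&(3,3)&1&{[222,222,321]}
\end{array}
\]
This proves (3), and (1) for $\cO$.
\end{proof}

\subsection{Proof of Proposition \ref{basicthree}}
Let $R=K[\hs_3]$ and $\tilde R=H^0(Z,\cO_Z)$. By Lemma \ref{cover},
$\tilde R$ is a domain that contains $R$ and is finite over it.

By Theorem \ref{geom} and Lemma \ref{bott}(1), the bundles $\cO_X$ and $E_i$
have no higher cohomology on $X$. By \eqref{HB}, neither do $\cE$ and
$\cO_Z$, and $\tilde R$ is the cokernel of $H^0(X,E_1)\to H^0(X,\cO_X)$. The
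map $Z\to\Spec\tilde R$ is birational, being the Stein factorization of a
generically finite map. So $\tilde R$ has rational singularities by (R1).
Moreover, Lemma \ref{bott}(2),(3) gives an equivariant presentation of the
$\bS$-module $\tilde R$ in which
\begin{itemize}
\item the generators are the constants and modules $[21,111,111]$,
$[111,21,111]$, $[111,111,21]$;
\item each irreducible module of relations is $[211,211,211]$ or
$[222,222,321]$.
\end{itemize}

\smallskip
\emph{Singularities.} Let $\tau:\tilde R\to K(\hs_3)$ be the trace of the
extension of fraction fields, divided by its degree. It is $R$-linear and
$G$-equivariant, and $\tau(1)=1$. We claim that it kills the nonconstant
generators. Consider
\[
V=[21,111,111]=\mathfrak{sl}(A)\ot\La3A\ot\La3B\ot\La3C;
\]
the other two modules are treated in the same way. The open set on which all
functions in $\tau(V)$ are regular is $G$-stable, so it contains $T_0$.
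Evaluation at $T_0$ gives a linear form on $V$ fixed by the stabilizer of
$T_0$. This stabilizer contains $(h,h^{-1},1)$ for all diagonal $h\in SL_3$,
and $(g,g,g)$ for a cyclic permutation matrix $g$. No nonzero traceless
matrix commutes with $g$ and with every $h$, so the linear form is zero.
Hence $\tau(V)$ vanishes on the dense orbit, which proves the claim.

It follows that $\tau(\tilde R)=R$. So $R$ is a direct summand of $\tilde R$,
and it has rational singularities by (R2).

\smallskip
\emph{Equations.} The space of minimal generators of the ideal of $\hs_3$ is
$\Tor_1^{\bS}(R,K)$, a direct summand of $\Tor_1^{\bS}(\tilde R,K)$. It can
therefore contain only $[211,211,211]$ and $[222,222,321]$. But $\hs_3$ is
symmetric in $B$ and $C$, so the second module cannot occur without
$[222,321,222]$, which is not on the list. The ideal is thus generated by
copies of $[211,211,211]$.

The character of the partition $211$ takes the values $3,-1,-1,0,1$ on the
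conjugacy classes of $\mathfrak S_4$, of sizes $1,6,3,8,6$. By Schur--Weyl
duality, the multiplicity of $[211,211,211]$ in $S^4(A\ot B\ot C)$ is the
average of the cube of this character, namely $(27-6-3+0+6)/24=1$. So the
quartics in the ideal form a single irreducible module.

Strassen's equations \cite{Strassen} are the entries of
\[
T(a_1)\adj(T(a_3))\,T(a_2)-T(a_2)\adj(T(a_3))\,T(a_1),
\]
for all bases $a_1,a_2,a_3$ of $A$. They vanish on the orbit of $T_0$, where
the three slices can be made diagonal simultaneously. They are not
identically zero, as one sees by taking $T(a_3)$ to be the identity. Hence
they span this module. \qed

\end{document}
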